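\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}
{\hfill$\square$\end{trivlist}}

\def\mz{{\mathbb{Z}}}
\def\mq{{\mathbb{Q}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Semi-invariants of three by three matrix triples\\ by diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Domokos and Drensky that presents the
$SL_3\times SL_3$-invariants of three $3\times 3$ matrices by twelve generators and one relation.
One argument covers all infinite fields and the integers, and every computation is done by hand.
\end{abstract}

\section{Introduction}\label{sec:intro}

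Let $K$ be an infinite field, and let $SL_n(K)\times SL_n(K)$ act on $m$-tuples of $n\times n$ matrices
by simultaneous left and right multiplication. The polynomial invariants of this action are well
understood when $n=2$ or $m=2$; see the references in \cite{dd}. We consider $n=m=3$, write
$(A_1,A_2,A_3)$ for the triple, and denote the algebra of invariants by $R(K)$.
The elements of $R(\mq)$ with integer coefficients form a ring $R(\mz)$.

Ten invariants of degree $3$ are the coefficients of the ternary cubic
\begin{equation}\label{eq:cubic}
\begin{split}
\det(t_1A_1+t_2A_2+t_3A_3)={}&f_1t_1^3+f_2t_1^2t_2+f_3t_1^2t_3+f_4t_1t_2^2+f_5t_1t_2t_3\\
&+f_6t_1t_3^2+f_7t_2^3+f_8t_2^2t_3+f_9t_2t_3^2+f_{10}t_3^3.
\end{split}
\end{equation}
Two more, $h$ of degree $6$ and $q$ of degree $9$, are the coefficients of $t_1^2t_2^2t_3^2$ and of
$t_1^2t_2t_3^2t_4t_5^2t_6$, respectively, in
\begin{equation}\label{eq:blocks}
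\det\begin{pmatrix}t_2A_2&t_1A_1\\ t_1A_1&t_3A_3\end{pmatrix}
\qquad\mbox{and}\qquad
\det\begin{pmatrix}0&t_1A_1&t_2A_2\\ t_4A_1&0&t_3A_3\\ t_5A_2&t_6A_3&0\end{pmatrix}.
\end{equation}
Put $P(K):=K[h,f_1,\ldots,f_{10}]$. Domokos and Drensky \cite{dd} proved that
\begin{equation}\label{eq:free}
R(K)=P(K)\oplus P(K)q
\end{equation}
for every infinite field $K$ and for $K=\mz$, and they determined the quadratic equation satisfied by $q$.
Their proof starts from the characteristic zero case of (\ref{eq:free}), obtained by Domokos
\cite{domokos} from a homogeneous system of parameters and from Teranishi's work \cite{teranishi} on
conjugation invariants. It continues with the $GL_3$-module structure of $R(\mq)$ and a computer
calculation of highest weight vectors. The theory of good filtrations then gives positive
characteristic, and reduction modulo primes gives $\mz$. For the closely related conjugation
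invariants of two matrices, presentations were found by Nakamoto \cite{nakamoto}, by Aslaksen, Drensky
and Sadikova \cite{ads}, and, for unimodular matrices, by Lawton \cite{lawton}.

The proof below uses none of these results. If $A_1$ and $A_2$ are diagonal, an invariant is a polynomial
in their entries and in the products of entries of $A_3$ along cycles. The only relation among the cycles is
that the two $3$-cycles have the same product as the three $2$-cycles. Two Vandermonde systems
convert this into (\ref{eq:free}), up to a denominator. Permuting the matrices cyclically gives a second
denominator, coprime to the first, so no denominator is needed.

Diagonalizing one matrix and passing to cycles is the method of Procesi \cite{procesi} and Formanek
\cite{formanek} for \emph{fields} of matrix invariants, and comparing two localizations is a standard
device. What we add is that here the two together give the whole \emph{ring}, over $\mz$ as easily as
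over a field.

Section~\ref{sec:diagonal} proves (\ref{eq:free}). The two theorems of \cite{dd} follow in
Sections~\ref{sec:charzero} and~\ref{sec:integers}, as Theorems~\ref{thm:charzero} and~\ref{thm:charfree}.
The Appendix, on which these proofs do not depend, derives a closed formula for the relation with integer
coefficients.

\section{Restriction to diagonal pencils}\label{sec:diagonal}

In this section $K$ is an infinite field or $\mz$, and $R:=R(K)$, $P:=P(K)$. Group elements may be taken
over an algebraically closed field containing $K$, since by Zariski density they still fix $R$.
The letters $i,j,k$ always stand for $1,2,3$ in some order.

Write $X^\#$ for the adjugate of $X$. Recall that $(XY)^\#=Y^\#X^\#$ and that the coefficient of $s^2t$ in
$\det(sX+tY)$ is $\tr(X^\#Y)$. We have
\begin{equation}\label{eq:traces}
h=-\tr(A_2^\#A_1A_3^\#A_1),\qquad q=\tr(A_1^\#A_2A_3^\#A_1A_2^\#A_3).
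\end{equation}
Indeed, replacing each $A_i$ by $gA_i$ multiplies both sides by $\det(g)^2$, respectively $\det(g)^3$, so
we may assume $A_1=I$. Block elimination then turns the determinants (\ref{eq:blocks}) into
$\det(t_2t_3A_2A_3-t_1^2I)$ and $\det(t_1t_3t_5A_2A_3+t_2t_4t_6A_3A_2)$, and (\ref{eq:traces}) can be read off.

Take matrices $J=\diag(a,1,1)$, $B=\diag(b_1,b_2,b_3)$ and $C=(c_{rs})_{3\times3}$, where $a$, $b_i$, $c_{rs}$ are
indeterminates. For $F\in R$ set
\[
\rho(F):=F(J,JB,JC),\qquad \bar F:=F(I,B,C).
\]
The homomorphism $\rho$ is injective: if $A_1$ is invertible and $A_1^{-1}A_2$ has distinct eigenvalues,
then the orbit of $(A_1,A_2,A_3)$ contains a triple of the form $(J,JB,JC)$, and this condition defines a dense set.
If $F$ is homogeneous of degree $3n$, then $\rho(F)=a^n\bar F$. Hence an identity between invariants of
degree $3n$ may be checked after putting bars on both sides.
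Finally, acting by the pair $(JgJ^{-1},g)$ shows that $\rho(F)$ does not change when $B$ and $C$ are
conjugated by the same diagonal or permutation matrix $g$ (rescaled to have determinant $1$).

Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the $b_i$, and put
\[
\Delta:=(b_1-b_2)(b_1-b_3)(b_2-b_3),\qquad \Lambda:=K[a,a^{-1},b_1,b_2,b_3,\Delta^{-1}].
\]
The cycles of $C$ are
\[
c_i:=c_{ii},\qquad p_i:=c_{jk}c_{kj},\qquad u:=c_{12}c_{23}c_{31},\qquad v:=c_{13}c_{32}c_{21}.
\]
The remaining principal minors of $C$ are $m_i:=c_jc_k-p_i$ and
$d:=\det C=u+v+c_1c_2c_3-\sum_ic_ip_i$. Thus
\[
N:=\Lambda[c_1,c_2,c_3,m_1,m_2,m_3,d]=\Lambda[c_1,c_2,c_3,p_1,p_2,p_3,u+v].
\]

\begin{lemma}\label{lem:cycles}
The seven elements $c_i,m_i,d$ are algebraically independent over $\Lambda$, and
$\rho(R)\subseteq N\oplus Nu$.
\end{lemma}

\begin{proof}
A monomial in the $c_{rs}$ is fixed by conjugation with all diagonal matrices only if each index occurs as
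often in the first position as in the second. Such a monomial is a product of cycles, so
$\rho(R)\subseteq N[u]$. Since $u^2-(u+v)u+p_1p_2p_3=0$, we have $N[u]=N+Nu$. The sum is direct, because
transposing $C$ fixes each element of $N$ and takes $u$ to $v\neq u$. The seven monomials $c_i,p_i,u$
are algebraically independent over $\Lambda$ and integral over $N$, so the seven generators of $N$ are
independent as well.
\end{proof}

Next we restrict the twelve invariants. With $\ell_i:=t_1+b_it_2$,
\[
\det(t_1I+t_2B+t_3C)=\ell_1\ell_2\ell_3+t_3\sum_ic_i\ell_j\ell_k+t_3^2\sum_im_i\ell_i+t_3^3d.
\]
Together with $\bar h=-\tr(B^\#C^\#)$ this gives
\begin{equation}\label{eq:table}
\begin{aligned}
(\bar f_1,\bar f_2,\bar f_4,\bar f_7,\bar f_{10})&=(1,e_1,e_2,e_3,d),\\
(\bar f_3,\bar f_5,\bar f_8)&=\textstyle\sum_ic_i\,(1,\ b_j+b_k,\ b_jb_k),\\
(\bar f_6,\bar f_9,\bar h)&=\textstyle\sum_im_i\,(1,\ b_i,\ -b_jb_k).
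\end{aligned}
\end{equation}
In $\bar q=\tr(BC^\#B^\#C)$ the product $(C^\#)_{ii}c_{ii}=c_im_i$ has coefficient $e_3$. The product
$(C^\#)_{ij}c_{ji}=c_{ik}c_{kj}c_{ji}-c_kp_k$ has coefficient $b_i^2b_k$. Therefore
\begin{equation}\label{eq:qbar}
\bar q=\alpha v+\beta u+\sum_k\bigl(e_3c_km_k-b_k(b_i^2+b_j^2)c_kp_k\bigr),
\end{equation}
where $\alpha:=b_1^2b_3+b_2^2b_1+b_3^2b_2$ and $\beta:=b_1^2b_2+b_2^2b_3+b_3^2b_1=\alpha+\Delta$.

We also need the automorphism $\sigma$ of $R$ given by $(\sigma F)(A_1,A_2,A_3):=F(A_2,A_3,A_1)$.
It permutes the $f_r$ as $(f_1\,f_7\,f_{10})(f_2\,f_8\,f_6)(f_3\,f_4\,f_9)$, and it fixes $q$ by
(\ref{eq:traces}). Moreover $\overline{\sigma h}=-\tr(C^\#B^2)=-\sum_im_ib_i^2$. Since
$b_i^2=b_jb_k+e_1b_i-e_2$, we obtain from (\ref{eq:table}) that
\begin{equation}\label{eq:sigmah}
\sigma h=h-f_2f_9+f_4f_6.
\end{equation}
In particular $\sigma(P)=P$.

\begin{proposition}\label{prop:free}
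The elements $h,f_1,\ldots,f_{10}$ are algebraically independent over $K$, and $1,q$ is a basis of $R$ as a
$P$-module.
\end{proposition}

\begin{proof}
The last two lines of (\ref{eq:table}) are linear systems for the $c_i$ and for the $m_i$. Both reduce
to the Vandermonde system, so their determinants are $\pm\Delta$, a unit of $\Lambda$. By (\ref{eq:qbar}),
$\bar q-\Delta u\in N$. Hence Lemma~\ref{lem:cycles} shows that $N\oplus Nu$ has a $\Lambda$-basis consisting of the elements
\begin{equation}\label{eq:basis}
\rho(M),\quad M\mbox{ a monomial in }f_3,f_5,f_6,f_8,f_9,f_{10},h,q\mbox{ of degree at most $1$ in }q.
\end{equation}
The other four generators $f_1,f_2,f_4,f_7$ are mapped to the algebraically independent elements
$a,ae_1,ae_2,ae_3$ of $\Lambda$. So $P$ is a polynomial ring in eleven variables, and $1,q$ are linearly
independent over it.

Let $F\in R$, and expand $\rho(F)$ in the basis (\ref{eq:basis}). Permuting the indices of the $b_i$ and
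of the $c_{rs}$ simultaneously preserves $\Lambda$ and fixes $\rho(F)$ and every $\rho(M)$. Hence the
coefficients are symmetric in $b_1,b_2,b_3$. After multiplication by a high power of $a^5\Delta^2$ they
become polynomials in $a,ae_1,ae_2,ae_3$. Now $a^5\Delta^2=\rho(\delta)$, where
\[
\delta:=f_1\,(f_2^2f_4^2-4f_1f_4^3-4f_2^3f_7+18f_1f_2f_4f_7-27f_1^2f_7^2)
\]
is $f_1$ times the discriminant of a binary cubic. As $\rho$ is injective, $\delta^nF\in P\oplus Pq$ for large $n$.
Apply this to $\sigma^{-1}F$ as well, and then apply $\sigma$. For large $n$ we get
\[
\delta^nF=r_0+r_1q,\qquad (\sigma\delta)^nF=s_0+s_1q\qquad(r_0,r_1,s_0,s_1\in P),
\]
and so $(\sigma\delta)^nr_l=\delta^ns_l$ for $l=0,1$.

A common divisor of $\delta\in K[f_1,f_2,f_4,f_7]$ and $\sigma\delta\in K[f_7,f_8,f_9,f_{10}]$ lies in
$K[f_7]$. It is a unit, because $\delta$, as a polynomial over $K[f_7]$, has coefficient $1$ at $f_1f_2^2f_4^2$.
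By unique factorization in $P$, the element $\delta^n$ divides $r_0$ and $r_1$. Thus $F\in P\oplus Pq$.
\end{proof}

\section{Characteristic zero}\label{sec:charzero}

Now let $K$ be a field of characteristic zero. A third copy of $SL_3(K)$ acts on $R$ by linear
substitutions of $A_1,A_2,A_3$, and ``$SL_3$-invariant'' refers to this action. This group is generated by $\sigma$
and the shears $A_3\mapsto A_3+\lambda A_1$: conjugation by $\sigma$ gives three of the six families of
elementary matrices, and commutators give the other three. The modified generators of \cite{dd} are
\begin{equation}\label{eq:HQ}
H:=h+f_4f_6-\tfrac13(f_2f_9+f_3f_8+f_4f_6)+\tfrac1{12}f_5^2,\qquad Q:=q-\tfrac12W,
\end{equation}
where
\[
W:=f_{10}(f_2f_4-3f_1f_7)-f_3(f_4f_9-f_6f_7)+f_5(h+f_4f_6)-f_8(f_2f_6-f_1f_9).
\]
We check that they are $SL_3$-invariant.

By (\ref{eq:sigmah}), $\sigma$ fixes $h+f_4f_6$, hence also $H$. The derivation $D$ generating the shears
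acts on the cubic (\ref{eq:cubic}) as $t_3\,\partial/\partial t_1$, so
\[
D(f_2,f_3,f_4,f_5,f_6,f_8,f_9)=(0,\,3f_1,\,0,\,2f_2,\,2f_3,\,f_4,\,f_5).
\]
On $(I,B,C)$ a shear adds $\lambda I$ to $C$, so the derivative of $m_i$ is $c_j+c_k=\bar f_3-c_i$.
Then (\ref{eq:table}) gives $Dh=f_1f_8-f_3f_4$, and substituting in (\ref{eq:HQ}) yields $DH=0$.

For $Q$, put $q'(A_1,A_2,A_3):=q(A_1,A_3,A_2)$. By (\ref{eq:traces}), $\sigma$ fixes $q'$, and
$\bar q'=\tr(B^\#C^\#BC)$ is given by (\ref{eq:qbar}) with $\alpha$ and $\beta$ interchanged. Thus
$\bar q-\bar q'=\Delta(u-v)$. This does not involve the diagonal of $C$, so $q-q'$ is $SL_3$-invariant.
It remains to prove that $q+q'=W$, for then $Q=\frac12(q-q')$. Set
\[
\gamma:=c_1c_2c_3,\qquad U:=u-\gamma,\qquad V:=v-\gamma,\qquad \nu_k:=c_km_k(b_k-b_i)(b_k-b_j).
\]
Then $c_kp_k=\gamma-c_km_k$ and $V=d-U-\sum_kc_km_k$. Substitute these in (\ref{eq:qbar}).
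The terms with $\gamma$ cancel, and $c_3m_3$ acquires the coefficient
$e_3+b_3(b_1^2+b_2^2)-\alpha=-b_2(b_3-b_1)(b_3-b_2)$. By symmetry, with indices modulo $3$,
\begin{equation}\label{eq:qq}
\bar q=\alpha d-\sum_k\nu_kb_{k-1}+\Delta U,\qquad \bar q'=\beta d-\sum_k\nu_kb_{k+1}-\Delta U.
\end{equation}
Since $\bar f_3t^2-\bar f_5t+\bar f_8=\sum_ic_i(t-b_j)(t-b_k)$, we have
\begin{equation}\label{eq:nu}
\nu_k=m_k(\bar f_3b_k^2-\bar f_5b_k+\bar f_8).
\end{equation}
Adding the two formulas (\ref{eq:qq}) now gives
\begin{align*}
\bar q+\bar q'&=(e_1e_2-3e_3)d-\sum_k\nu_k(e_1-b_k)\\
&=(e_1e_2-3e_3)d-\sum_km_k\bigl(\bar f_3(e_2b_k-e_3)-\bar f_5(e_2-b_ib_j)+\bar f_8(e_1-b_k)\bigr),
\end{align*}
which is $\bar W$ by (\ref{eq:table}).

Let $S,T\in\mq[f_1,\ldots,f_{10}]$ be Aronhold's invariants of the cubic (\ref{eq:cubic}), normalized as in
\cite{salmon}; in \cite{dd} they are called $\widetilde S,\widetilde T$. We use only that they are
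$SL_3$-invariants of degrees $4$ and $6$ in the $f_r$, with
\begin{equation}\label{eq:weierstrass}
S=\tfrac1{27}\lambda,\quad T=\tfrac4{27}\mu\qquad\mbox{on the cubic}\qquad
t_1t_2^2+t_3^3+\lambda t_1^2t_3+\mu t_1^3.
\end{equation}
We recall why they generate $K[f_1,\ldots,f_{10}]^{SL_3}$. Over the algebraic closure every smooth cubic can be
brought to the form (\ref{eq:weierstrass}), so an invariant of degree $n$ is determined by its values
$\phi(\lambda,\mu)$ on these cubics. The substitution $(t_1,t_2,t_3)\mapsto(s^2t_1,s^{-1}t_2,t_3)$ has
determinant $s$, whence $\phi(s^4\lambda,s^6\mu)=s^n\phi(\lambda,\mu)$. So the invariant is
$\phi(27S,\frac{27}4T)$.

We finish as in \cite{dd}, by comparing degrees and evaluating. By Proposition~\ref{prop:free} the
invariant elements $H^l$ and $H^lQ$ ($l\geq0$) form a basis of $R$ over the $SL_3$-stable subring
$K[f_1,\ldots,f_{10}]$. Hence
\[
R^{SL_3}=K[H,S,T]\oplus K[H,S,T]\,Q.
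\]
The elements $H,Q,S,T$ have degrees $6,9,12,18$. Therefore $H$ and $Q$ span the components of degree $6$ and $9$,
and $Q^2$ is a linear combination of $H^3$, $HS$ and $T$. To find it, take the triple defined by
\[
t_1A_1+t_2A_2+t_3A_3=\begin{pmatrix}t_1&t_3&0\\ 0&t_2+yt_1&t_3-xt_1\\ t_3+xt_1&-zt_1&t_2-yt_1\end{pmatrix};
\]
the case $z=0$ is used in \cite{dd}. Its determinant is the cubic (\ref{eq:weierstrass}) with
$\lambda=z-x^2$ and $\mu=-y^2-xz$, so $H=h$ and $Q=q$ on this triple. Here $A_2^\#=\diag(1,0,0)$ and
$A_3^\#=A_3^{-1}$ is a permutation matrix, and (\ref{eq:traces}) reduces to
\[
H=-(A_1)_{31}=-x,\qquad Q=(A_1^\#)_{22}=-y.
\]
Consequently $H^3$, $27HS$ and $-\frac{27}4T$ take the values $-x^3$, $x^3-xz$ and $y^2+xz$. These three
polynomials are linearly independent, and their sum is $y^2$. This establishes the first theorem of \cite{dd}.

\begin{theorem}\label{thm:charzero}
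In characteristic zero, the elements $H$ and $Q$ of {\rm(\ref{eq:HQ})} span the spaces of $SL_3$-invariants of
degree $6$ and $9$ in $R$, and
\[
Q^2=H^3+27HS-\tfrac{27}{4}T.
\]
\end{theorem}

\begin{remark}{\rm
For $A_1=I$ we have $q'-q=\det(A_2A_3-A_3A_2)$, so $Q$ is a multiple of Strassen's invariant \cite{strassen}.
If also $\det A_2=\det A_3=1$, then $q$ is the trace of a group commutator, and $q+q'=W$ becomes the
commutator trace identity of \cite{lawton}. For the interpretation of the equation in
Theorem~\ref{thm:charzero} as a point on the Jacobian of the cubic (\ref{eq:cubic}), see \cite{bh} and \cite{dd}.}
\end{remark}

\section{Relation over the integers}\label{sec:integers}

Let $A$ be the polynomial obtained by writing $Q^2-H^3-27HS+\frac{27}4T$ in terms of
$q,h,f_1,\ldots,f_{10}$, regarded as indeterminates. This is the polynomial whose terms are listed in
\cite[Section~3]{dd}. We do not need to expand it to see that it is integral.

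\begin{theorem}\label{thm:charfree}
The polynomial $A$ has integer coefficients. If $K$ is an infinite field or $\mz$, then
$q,h,f_1,\ldots,f_{10}$ form a minimal system of generators of the $K$-algebra $R(K)$, and $A$ generates the
ideal of relations among them. The last eleven are algebraically independent, and $R(K)=P(K)\oplus P(K)q$ is
free of rank two over $P(K)$.
\end{theorem}

\begin{proof}
The last sentence is Proposition~\ref{prop:free}. For $K=\mz$ it provides a monic quadratic equation for $q$
over $P(\mz)$. For $K=\mq$ it shows that there is only one such equation over $P(\mq)$, and by
Theorem~\ref{thm:charzero} this is $A=0$. So $A$ has integer coefficients, and the identity
$A(q,h,f_1,\ldots,f_{10})=0$ holds over $\mz$, hence over every $K$. If any relation is divided by $A$, the
remainder is a relation of degree at most $1$ in $q$, and this is zero by Proposition~\ref{prop:free}. Thus $A$
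generates the ideal of relations. It is homogeneous of degree $18$, while the generators have degree at most
$9$, so none of them is redundant.
\end{proof}

\begin{remark}{\rm
The presentation of the conjugation invariants of two $3\times3$ matrices \cite{teranishi,nakamoto} follows by
setting $A_3=I$, as in \cite{domokos,dd}. A conjugation invariant $F(A_1,A_2)$ is the image of
$F(A_3^\#A_1,A_3^\#A_2)\in R(K)$. The kernel is generated by $f_{10}-1$, since modulo $f_{10}-1$ every element
of $R(K)$ is congruent to a homogeneous one, and the specialization is injective on each homogeneous component.
So Teranishi's generation theorem is here a consequence of Theorem~\ref{thm:charfree}, rather than an ingredient of its proof.}
\end{remark}

\bigskip\noindent{\bf Appendix.}
We compute $A$ over $\mz$, without reference to $S$ and $T$. Put $\eta:=h+f_4f_6$, let $\mathrm{Res}$ be the
resultant of $f_1t^3-f_2t^2+f_4t-f_7$ and $f_3t^2-f_5t+f_8$, and set
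\begin{align*}
L_0:={}&f_3(f_2f_9-\eta)+f_1(f_6f_8-f_5f_9),\\
L_1:={}&f_3(f_4f_9-f_6f_7)-f_5\eta+f_8(f_2f_6-f_1f_9),\\
L_2:={}&f_7(f_3f_9-f_5f_6)-f_8h,\\
E:={}&-\eta^3+\eta^2(f_2f_9+f_4f_6)-\eta\bigl(f_1f_4f_9^2+(f_2f_4-3f_1f_7)f_6f_9+f_2f_7f_6^2\bigr)\\
&+f_1^2f_7f_9^3+f_1(f_4^2-2f_2f_7)f_6f_9^2+f_7(f_2^2-2f_1f_4)f_6^2f_9+f_1f_7^2f_6^3.
\end{align*}
Then
\begin{equation}\label{eq:closed}
\begin{split}
A={}&q^2-Wq+L_0L_2+E+f_{10}^2\,(f_1f_4^3+f_2^3f_7-6f_1f_2f_4f_7+9f_1^2f_7^2)\\
&+f_{10}\bigl(\mathrm{Res}+(f_4^2-3f_2f_7)L_0-(f_2f_4-6f_1f_7)L_1+(f_2^2-3f_1f_4)L_2\bigr).
\end{split}
\end{equation}

Since $q^2-Wq+qq'=0$ and the monic quadratic equation for $q$ is unique, it suffices to show that the terms
after $q^2-Wq$ add up to $qq'$. We check this with bars. Write $\theta_k:=(b_k-b_i)(b_k-b_j)$, so that
$\theta_1\theta_2\theta_3=-\Delta^2$. By (\ref{eq:table}) and (\ref{eq:nu}),
\begin{gather*}
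(\bar L_0,\bar L_1,\bar L_2)=\sum_k\nu_k\,(1,\ b_i+b_j,\ b_ib_j),\qquad
\overline{\mathrm{Res}}=\prod_k\theta_kc_k=-\Delta^2\gamma,\\
\bar E=\prod_k(\bar f_9b_k+\bar f_6b_ib_j-\bar\eta)=\prod_k\theta_km_k=-\Delta^2m_1m_2m_3.
\end{gather*}
Write (\ref{eq:qq}) as $\bar q=X+\Delta U$, $\bar q'=Y-\Delta U$. From $\bar q-\bar q'=\Delta(U-V)$ we get
$Y-X=\Delta(U+V)$, hence $\bar q\bar q'=XY+\Delta^2UV$. The relation $uv=\prod_i(c_jc_k-m_i)$ among the cycles
reads $UV=\sum_{i<j}c_im_ic_jm_j-m_1m_2m_3-\gamma d$. Therefore
\begin{align*}
\bar q\bar q'={}&\Bigl[\Bigl(\sum_k\nu_kb_{k-1}\Bigr)\Bigl(\sum_k\nu_kb_{k+1}\Bigr)-\sum_{i<j}\theta_k\nu_i\nu_j\Bigr]
+\bar E+\alpha\beta d^2\\
&+d\Bigl(\overline{\mathrm{Res}}-\sum_k\nu_k(\beta b_{k-1}+\alpha b_{k+1})\Bigr).
\end{align*}
In the square bracket $\nu_k^2$ has coefficient $b_ib_j$, and $\nu_i\nu_j$ has coefficient
$b_k^2+b_ib_j-\theta_k=b_jb_k+b_ib_k$. So the bracket equals $\bar L_0\bar L_2$. The other terms of
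(\ref{eq:closed}) come from two identities in $b_1,b_2,b_3$, verified by expanding:
\begin{align*}
\alpha\beta&=e_2^3+e_1^3e_3-6e_1e_2e_3+9e_3^2,\\
\beta b_{k-1}+\alpha b_{k+1}&=-(e_2^2-3e_1e_3)+(e_1e_2-6e_3)(b_i+b_j)-(e_1^2-3e_2)b_ib_j.
\end{align*}
This proves (\ref{eq:closed}). Multiplying it out reproduces the list of terms in \cite[Section~3]{dd}.

\end{document}
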